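# Two Hadamard rounds are optimal for ℓ∞ regression, and one round is not

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many rows an oblivious sketch needs for the coordinate-wise regression guarantee of Price, Song and Woodruff, and attain this number with a fast transform. For failure probability δ, the answer is Θ(ε⁻²d log(1/δ)) for one direction and Θ(ε⁻²d log(d/δ)) for the ℓ∞ norm. The transform is the subsampled randomized Hadamard transform (SRHT) with a second round of signs and mixing. The second round is necessary: the ordinary SRHT needs ε⁻²d + ε^{-1/2}d^{5/4} rows, up to logarithmic factors. In particular, the near-linear bounds previously stated for the ordinary SRHT are false.

## 1. Introduction

Let $A\in\mathbb R^{n\times d}$ have full column rank, let $b\in\mathbb R^n$, and put $x^*=A^\dagger b$. Sketch-and-solve draws $S\in\mathbb R^{m\times n}$ independently of the data and returns $x'=(SA)^\dagger Sb$. Price, Song and Woodruff [PSW] asked that, for a fixed $a\in\mathbb R^d$,

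$$|\langle a,x'-x^*\rangle|\le \frac{\varepsilon}{\sqrt d}\,\|a\|_2\,\|A^\dagger\|\,\|Ax^*-b\|_2 .\tag{1}$$

The *ℓ∞ guarantee* is (1) for $a=e_1,\dots,e_d$ simultaneously. Throughout, $0<\varepsilon\le1$ and $0<\delta\le1/2$. Padding with zeros, we take $n$ to be a power of two.

Let $H$ be the orthogonal Walsh–Hadamard matrix and let $\Sigma_1,\Sigma_2$ be independent diagonal matrices of random signs. Define

$$S_1=\sqrt{n/m}\;\Pi H\Sigma_1,\qquad S_2=\sqrt{n/m}\;\Pi H\Sigma_2H\Sigma_1 .$$

Here $\Pi$ selects $m$ uniformly random rows, with replacement for $S_1$ and without replacement for $S_2$. Both sketches take $O(n\log n)$ time per vector.

### Previous results

- The main theorem of [PSW] states that $S_1$ gives (1) with probability $1-1/\mathrm{poly}(d)$ using $\varepsilon^{-2}d^{1+\gamma}$ rows, where $\gamma=\Theta(\sqrt{\log\log n/\log d})$ and $\log n=d^{o(1)}$. Their lower bound is $\Omega(d/\varepsilon^2)$.
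- A dense Gaussian sketch gives the ℓ∞ guarantee with $O(\varepsilon^{-2}d\log d)$ rows [PSW]. It is slow to apply, and composing it with fast sketches leaves an additive $\mathrm{poly}(d/\varepsilon)$ cost.
- Song, Ye, Yin and Zhang [SYYZ] state that $O(\varepsilon^{-2}d\log^3(n/\delta))$ rows suffice for $S_1$. Their core lemma applies a bound for fixed vectors to a vector that depends on the sketch.
- A preprint of Song and Zhang [SZ], cited here from memory, points out that gap. It gives a different sketch, with $O(\varepsilon^{-2}d\log d)$ rows, that is applied to $A$ in time $\widetilde O(nd+\varepsilon^{-2}d^4)$.

In related work, Yang [Y] proved that $S_2$ is a subspace embedding with $O(d/\varepsilon^2)$ rows. The embedding property alone does not give (1) at this size [PSW]. Niu, Garg, Dereziński and Liao [NGDL] prove upper bounds on the bias of the SRHT solution.

### New results

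We write $C,c$ for positive absolute constants, and put

$$\kappa(a)=\|(A^\dagger)^\top a\|_2\,\|Ax^*-b\|_2\le\|a\|_2\,\|A^\dagger\|\,\|Ax^*-b\|_2 .$$

**Theorem 1 (two rounds).** Let $C(d+\log^4(n/\delta))\le m\le n$ and $S=S_2$. For any fixed $A,b,a$, with probability at least $1-\delta$, the matrix $SA$ has full column rank and

$$|\langle a,x'-x^*\rangle|\le C\sqrt{\frac{\log(1/\delta)}{m}}\;\kappa(a).$$

In the setting of [PSW], this gives the ℓ∞ guarantee with $O(\varepsilon^{-2}d\log d)$ rows and sketching time $O(nd\log n)$, with no additive polynomial term. For one direction and constant $\delta$, it gives $O(d/\varepsilon^2)$ rows. The additive $\log^4$ term can be removed.

**Corollary 2.** For every $s\ge1$ there is an oblivious sketch with $O(\varepsilon^{-2}d\log(s/\delta))$ rows that satisfies (1) for any $s$ fixed directions simultaneously, with probability at least $1-\delta$. It takes $O(n\log n+\log^8(s/\delta))$ time per vector.

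This row count is optimal, including the logarithm.

**Theorem 3 (all sketches).** Let $1\le s\le d$, $\delta\le1/20$, $m^*=\varepsilon^{-2}d\log(s/\delta)$ and $n\ge Cm^*$. Let $S$ be an oblivious random $m\times n$ matrix and let $x'$ be any estimator computed from $(S,A,Sb)$. Suppose that for all $A,b$, inequality (1) holds simultaneously for $a=e_1,\dots,e_s$ with probability at least $1-\delta$. Then $m\ge cm^*$.

With one round, the solution can have a bias of order $(d/m)^2$.

**Theorem 4 (one round).** Let $S=S_1$.

**(a)** Let $d\ge4$ and $n\ge4d$ be powers of two, and let $Cd\log d\le m\le d^{4/3}$. There are $A$ with orthonormal columns and a unit vector $b$ with $A^\top b=0$ such that

$$\Pr\big[x'_1-x^*_1\ge c(d/m)^2\big]\ge1-Cm^3/d^4 .$$

If $n\ge m^3$, the same holds for sampling without replacement.

**(b)** Let $L=\log(n/\delta)$ and $m\ge C(d+L)L$. For any fixed $A,b,a$, with probability at least $1-\delta$,

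$$|\langle a,x'-x^*\rangle|\le C\left(\frac L{\sqrt m}+\frac{(d+L)^2L^2}{m^2}\right)\kappa(a).$$

Together with Theorem 3, this shows that the row complexity of the ordinary SRHT is

$$\widetilde\Theta\big(\varepsilon^{-2}d+\varepsilon^{-1/2}d^{5/4}\big).$$

Section 8 gives the precise statement.

Part (a) contradicts [PSW, Theorems 1 and 10] and [SYYZ, Theorem 1.1]. Take constant $\varepsilon$ and $n=\mathrm{poly}(d)$, with either $m=\varepsilon^{-2}d^{1+\gamma}$ for $\gamma<1/4$ or $m=\Theta(\varepsilon^{-2}d\log^3n)$. With probability $1-o(1)$, the error then exceeds $d^{-1/2}$ by a polynomial factor. The gap in [PSW] is in their Lemma 9, whose proof treats the signs attached to different summation indices as independent even when the indices coincide.

### Method

To prove Theorem 1, we delete random rows one at a time and follow the solution, the residual and the hat matrix. Dereziński and Warmuth [DW] showed that the solution is an exact martingale when rows are deleted according to volume sampling. Uniform deletion introduces a drift, governed by the spread of the leverage scores. We identify a flatness condition that makes the drift small, persists under deletion, and holds after two Hadamard rounds.

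For Theorem 4(a), we express the bias as the derivative of an expected log-determinant along a path of subspaces. For $S_1$, this log-determinant depends on the additive structure of the subspace, so its derivative cannot be small everywhere.

## 2. Preliminaries

Write $A=UR$ with $U^\top U=I_d$. Let $b_0$ be the unit vector in the direction of $b-Ax^*$, so that $U^\top b_0=0$. If the residual vanishes, take any unit vector orthogonal to the columns of $U$. For $a\ne0$, let $u=R^{-\top}a/\|R^{-\top}a\|_2$. Whenever $SU$ has full column rank,

$$\langle a,x'-x^*\rangle=\kappa(a)\,u^\top(SU)^\dagger Sb_0.\tag{2}$$

For $w\in\mathbb R^k$ we use the normalized norms $|w|_p=(k^{-1}\sum_i|w_i|^p)^{1/p}$ and $|w|_\infty=\max_i|w_i|$. Powers of vectors are entrywise. We write $\|X\|_{L_p}=(\mathbb E|X|^p)^{1/p}$, and $\|\cdot\|_*$ is the nuclear norm. The matrix $F=\sqrt nH$ has entries $\pm1$.

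Besides the Hoeffding, Bernstein and Efron–Stein inequalities, we use the following standard facts. Here $\sigma,\sigma'$ are independent vectors of random signs and $p\ge1$.

- **Freedman [F].** Suppose adapted increments have conditional means at most $a_k$ in absolute value, conditional second moments at most $b_k$, and absolute values at most $M$. With probability at least $1-2e^{-p}$, all partial sums are $O\big(\sum a_k+\sqrt{p\sum b_k}+pM\big)$.
- **Convex concentration [V].** If $\phi$ is convex and $\lambda$-Lipschitz, then $\|\phi(\sigma)-\mathbb E\phi(\sigma)\|_{L_p}\lesssim\lambda\sqrt p$. For linear $\phi$ this is Khintchine's inequality.
- **Hanson–Wright [V].** $\|\sigma^\top M\sigma-\operatorname{tr}M\|_{L_p}\lesssim\sqrt p\,\|M\|_F+p\|M\|$.
- **Chaos decoupling [V].** For coefficients in a normed space, the $L_p$ norm of $\|\sum_{\mu\ne\nu}c_{\mu\nu}\sigma_\mu\sigma_\nu\|$ is at most four times that of $\|\sum_{\mu,\nu}c_{\mu\nu}\sigma_\mu\sigma'_\nu\|$.
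- **Hausdorff–Young.** $|F\xi|_4\le\|\xi\|_{4/3}$.
- **Matrix Chernoff [T].** Let $z_i\in\mathbb R^N$ be i.i.d. with $\mathbb Ez_iz_i^\top=I$ and $\|z_i\|_2^2\le B$. For $\eta\le1$, we have $\|m^{-1}\sum_{i\le m}z_iz_i^\top-I\|\le\eta$ except with probability $2Ne^{-\eta^2m/(3B)}$.
- **Gaussian singular values [V].** For $m\ge d$, the singular values of an $m\times d$ standard Gaussian matrix lie in $\sqrt m\pm(\sqrt d+\lambda)$ except with probability $2e^{-\lambda^2/2}$.
- **Tail decoupling [PM].** Let $\Xi=\sum f(\xi_{i_1},\dots,\xi_{i_k})$, summed over distinct indices, with $\xi_i$ i.i.d. Let $\Xi'$ be the same sum with an independent copy of the sample in each argument. Then $\Pr[|\Xi|>\lambda]\le C_k\Pr[C_k|\Xi'|>\lambda]$.

## 3. Uniform deletion preserves flatness

In Sections 3 and 4, fix $t\ge4$ and set

$$L=t+2\log n,\qquad D=d+L^4 .$$

In this section, $Z\in\mathbb R^{n\times d}$ (with rows $z_i^\top$), $y\in\mathbb R^n$ and $u\in\mathbb R^d$ are deterministic. Let $J\subseteq[n]$ have size $k>d$, and suppose the row submatrix $Z_J$ has full column rank. Put

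$$G=Z_J^\top Z_J,\qquad P=Z_JG^{-1}Z_J^\top,\qquad x_J=G^{-1}Z_J^\top y_J .$$

The *profile vectors* of $J$ are the following $k+2$ vectors in $\mathbb R^J$:

$$r=(I-P)y_J,\qquad v=(k-d)Z_JG^{-1}u,\qquad q^j=\frac{(kP-dI)e_j}{\sqrt D}\quad(j\in J).$$

Note that $q^j_i=q^i_j$. Let $h_i=q^i_i$.

**Definition.** The set $J$ is *$K$-flat* if $Z_J$ has full column rank, $|h|_2\le K\sqrt t$, and every profile vector $w$ satisfies $|w|_4\le K$ and $|w|_\infty\le K\sqrt L$.

**Proposition 5.** For every $K\ge1$ there is $C_K$ with the following property. Suppose $[n]$ is $K$-flat and $C_KD\le m\le n$. Then, with probability $1-O(e^{-t})$, a uniformly random $m$-subset $J$ is $2K$-flat and satisfies

$$|u^\top(x_J-x_{[n]})|\le C_K\sqrt{t/m}.$$

*Proof.* Implicit constants in this proof depend only on $K$, and we choose $C_K$ last.

**Step 1: one deletion.** Fix a $2K$-flat set $J$ of size $k>m$. By definition,

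$$P_{ii}=\frac{d+\sqrt D\,h_i}{k}\lesssim\frac Dk,\qquad P_{il}=\frac{\sqrt D}{k}\,q^i_l\quad(l\ne i).$$

So we may assume $P_{ii}\le1/2$ and $d/k\le1/2$. Since $P$ is an orthogonal projection, its $i$th row has squared length $P_{ii}$. Hence every $f\in\mathbb R^J$ satisfies

$$|Pf|_2\le|f|_2,\qquad|Pf|_\infty\lesssim\sqrt D\,|f|_2.\tag{3}$$

Let $\gamma_l=1/(1-P_{ll})\le2$. Then

$$\Big|\gamma_l-\frac k{k-d}\Big|\lesssim\frac{\sqrt D}k|h_l|.\tag{4}$$

Delete an index $l\in J$. Full rank is preserved because $P_{ll}<1$. By the Sherman–Morrison formula, $G^{-1}$ increases by $\gamma_lG^{-1}z_lz_l^\top G^{-1}$. Thus $P_{ij}$ increases by $\gamma_lP_{il}P_{lj}$, and

$$x_{J\setminus l}-x_J=-\gamma_lr_lG^{-1}z_l.\tag{5}$$

We also have $Pr=0$, $Pv=v$ and $Pq^j=(k-d)Pe_j/\sqrt D$. Substituting, entry $i\ne l$ of any surviving profile vector $w$ changes by

$$\widetilde\Delta_{il}=\alpha\gamma_lP_{il}w_l-\frac{(Pw)_i}{k-d},\tag{6}$$

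where $\alpha=1$ for $r$, $\alpha=1-\frac1{k-d}$ for $v$, and $\alpha=1-\frac1k$ for $q^j$.

We use (6) as a definition for all $i,l\in J$, including the case $w=q^l$, where the vector disappears. Set $\Delta_{il}=\widetilde\Delta_{il}$ for $i\ne l$ and $\Delta_{ll}=0$. Let $\mathbb E_l$ denote the average over $l\in J$.

By (3),

$$|\Delta_{il}|\lesssim\frac{\sqrt D}k\big(1+|q^i_l||w_l|\big).\tag{7}$$

Flatness and Cauchy–Schwarz then give

$$|\Delta_{il}|\lesssim\frac{L\sqrt D}k\le1,\qquad\mathbb E_l\Delta_{il}^2\lesssim\frac D{k^2}.\tag{8}$$

Let $\mu_i=\mathbb E_l\Delta_{il}$. Summing (6) over $l\ne i$ gives the exact identity

$$k\mu_i=(Pf)_i-\alpha\gamma_iP_{ii}w_i,\qquad f_l=\Big(\alpha\gamma_l-\frac{k-1}{k-d}\Big)w_l.\tag{9}$$

By (4), $|f_l|\lesssim\frac{\sqrt D}k(1+|h_l|)|w_l|$. In particular $|f_l|\lesssim|w_l|$ and $|f|_2\lesssim\sqrt{DL}/k$. Separate the term $l=i$ in $(Pf)_i$ and apply Hölder's inequality with exponents $4,2,4$ to the rest:

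$$|\mu_i|\lesssim\frac D{k^2}\Big(|w_i|+|q^i|_4(1+|h|_2)|w|_4\Big)\lesssim\frac D{k^2}\big(|w_i|+\sqrt t\big).\tag{10}$$

**Step 2: four kinds of statistics.** For each statistic below, let $\Gamma_l$ be its change when $l$ is deleted, computed from (5) and the $\Delta_{il}$. We claim these bounds, up to constants.

| Statistic | $\lvert\mathbb E_l\Gamma_l\rvert$ | $\mathbb E_l\Gamma_l^2$ | $\max_l\lvert\Gamma_l\rvert$ |
|---|---|---|---|
| $w_i$ | $\sqrt L\,D/k^2$ | $D/k^2$ | $L\sqrt D/k$ |
| $\Phi=\lvert w\rvert_4^4$ | $D/k^2$ | $L^2/k^2$ | $L/\sqrt k$ |
| $\Psi=\lvert h\rvert_2^2$ | $tD/k^2$ | $tD/k^2$ | $\sqrt{tD}/k$ |
| $u^\top x_J$ | $\sqrt{tD}/k^2$ | $1/k^2$ | $L/k$ |

*Entries.* The first row follows from (8) and (10).

*Fourth moments.* Here $\Gamma_l=\frac1{k-1}\sum_{i\ne l}(w_i+\Delta_{il})^4-\Phi$. Expanding and using $|\Delta_{il}|\lesssim1$,

$$(k-1)\Gamma_l=\Phi-w_l^4+4s_l+\rho_l,\qquad s_l=\sum_iw_i^3\Delta_{il},\qquad|\rho_l|\lesssim\sum_i(1+w_i^2)\Delta_{il}^2 .$$

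Flatness gives $|w^3|_2\le|w|_\infty|w|_4^2\lesssim\sqrt L$, and likewise $|w^4|_2\lesssim L$.

For the mean, note that $\mathbb E_l(\Phi-w_l^4)=0$, and that $\mathbb E_l|\rho_l|\lesssim D/k$ by (8). By (9) and (3),

$$|\mathbb E_ls_l|\lesssim|w^3|_2|f|_2+\frac Dk\Phi\lesssim\frac{L\sqrt D+D}k\lesssim\frac Dk .$$

For the second moment, write

$$s_l=\alpha\gamma_lw_l(Pw^3)_l-\frac{\langle w^3,Pw\rangle}{k-d}-w_l^3\widetilde\Delta_{ll}.$$

Both $|w_l|$ and $|\widetilde\Delta_{ll}|$ are $O(\sqrt L)$, so $|s|_2\lesssim\sqrt L\,|w^3|_2\lesssim L$. By (7) and $q^i_l=q^l_i$, we have $\sum_i\Delta_{il}^2\lesssim1+w_l^2$. Hence $|\rho_l|\lesssim L(1+w_l^2)$ and $|\rho|_2\lesssim L$. Therefore $|\Gamma|_2\lesssim L/k$, and $|\Gamma|_\infty\le\sqrt k\,|\Gamma|_2\lesssim L/\sqrt k$.

*The diagonal.* Now let $\Delta_{il}$ denote the increment of entry $i$ of $q^i$. By (7), $|\Delta_{il}|\lesssim\frac{\sqrt D}k(1+(q^l_i)^2)$. Since $|q^l|_4\lesssim1$, we get $\sum_i\Delta_{il}^2\lesssim D/k$ for every $l$. We have

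$$(k-1)\Gamma_l=\Psi-h_l^2+2\sum_ih_i\Delta_{il}+\sum_i\Delta_{il}^2 .$$

By Cauchy–Schwarz this is $O(L+\sqrt{tD})=O(\sqrt{tD})$ for every $l$. By (10), its mean is at most a constant times

$$\frac D{k^2}\sum_i|h_i|\big(|h_i|+\sqrt t\big)+\frac Dk\lesssim\frac{tD}k$$

in absolute value.

*The solution.* By (5), $\Gamma_l=-\gamma_lv_lr_l/(k-d)$. The second moment and maximum follow from flatness. Since $\langle v,r\rangle=0$, we may replace $\gamma_l$ by $\gamma_l-\frac k{k-d}$ in the mean. Then (4) and Hölder's inequality give

$$|\mathbb E_l\Gamma_l|\lesssim\frac{\sqrt D}{k^2}|h|_2|v|_4|r|_4\lesssim\frac{\sqrt{tD}}{k^2}.$$

**Step 3: all deletions.** Form $[n]=J_n\supset\dots\supset J_m$ by deleting a uniformly random index at each step. Then $J_m$ is a uniform $m$-subset.

For every statistic, accumulate the increments $\Gamma_l$ of Step 2. Set all further increments to zero once a set that is not $2K$-flat is reached. Also set the further increments of a statistic to zero after an index labelling it has been deleted. These increments are adapted and obey the table. For a surviving statistic, they sum to its true change, up to and including the first non-flat set.

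Let $\theta=\sqrt{D/m}$. Apply Freedman's inequality, using $\sum_{k>m}k^{-2}\le1/m$ and $D\ge L^4$. Take $p=L$ for the $O(n^2)$ statistics of the first two kinds, and $p=t$ for the last two. With probability $1-O(e^{-t})$, all partial sums are bounded by constant multiples of

$$\begin{aligned}
w_i:&\quad \sqrt L\,D/m+\sqrt{LD/m}+L^2\sqrt D/m&&\lesssim\ \theta\sqrt L,\\
\Phi:&\quad D/m+L^{3/2}/\sqrt m+L^2/\sqrt m&&\lesssim\ \theta,\\
\Psi:&\quad tD/m+t\sqrt{D/m}+t^{3/2}\sqrt D/m&&\lesssim\ \theta t,\\
u^\top x_J:&\quad \sqrt{tD}/m+\sqrt{t/m}+tL/m&&\lesssim\ \sqrt{t/m}.
\end{aligned}$$

Choose $C_K$ so large that $\theta$ is sufficiently small in terms of $K$. Since $J_n$ is $K$-flat, the first three bounds show that there is no first set that fails to be $2K$-flat. The fourth bound completes the proof. ∎

## 4. Two rounds give flatness

Take $Z=F\Sigma_2H\Sigma_1U$ and $y=F\Sigma_2H\Sigma_1b_0$, with $U,b_0,u$ as in (2).

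**Lemma 6.** There is an absolute constant $K$ such that, if $n\ge L^4$, then $[n]$ is $K$-flat with probability $1-O(e^{-t})$.

*Proof.* We have $Z^\top Z=nI$ and $Z^\top y=0$. So for $J=[n]$,

$$r=y,\qquad v=(1-d/n)Zu,\qquad\sqrt D\,q^j=(ZZ^\top-dI)e_j .$$

It suffices to show, for every profile vector $w$ and every $4\le p\le L$, that

$$\|w_i\|_{L_p}\lesssim\sqrt p,\qquad\big\||w|_4\big\|_{L_p}\lesssim1.\tag{11}$$

Indeed, Markov's inequality at $p=L$ and a union bound then handle all profile vectors. Minkowski's inequality gives $\||h|_2\|_{L_t}\lesssim\sqrt t$, and Markov's inequality at $p=t$ handles $h$.

We use an estimate due to Ailon and Liberty [AL]. For fixed $\xi$, consider the convex function $\sigma\mapsto|F\operatorname{diag}(\sigma)\xi|_4$. Its mean is at most $3^{1/4}\|\xi\|_2$. By the Hausdorff–Young and Hölder inequalities, it is $\|\xi\|_4$-Lipschitz. Convex concentration and Minkowski's inequality therefore give, for any random $\xi$ independent of $\Sigma_2$,

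$$\big\||F\Sigma_2\xi|_4\big\|_{L_p}\lesssim\big\|\|\xi\|_2\big\|_{L_p}+\sqrt p\,n^{1/4}\max_\mu\|\xi_\mu\|_{L_p}.\tag{12}$$

*The vectors $r$ and $v$.* Each has the form $F\Sigma_2\xi$, where $\xi=H\Sigma_1e$ for a fixed $e$ with $\|e\|_2\le1$. Khintchine's inequality gives the first part of (11), and also $\|\xi_\mu\|_{L_p}\lesssim\sqrt{p/n}$. The right side of (12) is then $O(1+pn^{-1/4})=O(1)$.

*The vectors $q^j$.* Let $M=H\Sigma_1UU^\top\Sigma_1H$, an orthogonal projection of rank $d$, and let $\beta_\mu=M_{\mu\mu}-d/n$. The variable $nM_{\mu\mu}$ has the law of $\sigma^\top UU^\top\sigma$. By Hanson–Wright,

$$\|\beta_\mu\|_{L_p}\lesssim\sqrt{pD}/n,\qquad\|M_{\mu\mu}\|_{L_p}\lesssim D/n .$$

Write $\Sigma_2=\operatorname{diag}(\sigma)$. The rows of $F$ are orthogonal, so $\sqrt D\,q^j=\omega+\omega'$, where

$$\omega_i=\sum_\mu F_{i\mu}F_{j\mu}\beta_\mu,\qquad\omega'_i=\sum_{\mu\ne\nu}F_{i\mu}F_{j\nu}M_{\mu\nu}\sigma_\mu\sigma_\nu .$$

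Both entries have $L_p$ norm $O(\sqrt{pD})$. For $\omega_i$ use the triangle inequality, and for $\omega'_i$ use Hanson–Wright conditionally on $\Sigma_1$. This proves the first part of (11).

Hausdorff–Young gives $|\omega|_4\le\|\beta\|_{4/3}$. By Minkowski's inequality, this has $L_p$ norm $O(n^{-1/4}\sqrt{pD})=O(\sqrt D)$.

Finally, decouple $\omega'$ and absorb the signs $F_{j\nu}$ into $\sigma'$. It remains to bound $|F\Sigma_2\xi|_4$ for $\xi=M\sigma'$. Convex concentration gives $\|\|\xi\|_2\|_{L_p}\lesssim\sqrt d+\sqrt p$. Row $\mu$ of $M$ has squared length $M_{\mu\mu}$, so Khintchine's inequality gives $\|\xi_\mu\|_{L_p}\lesssim\sqrt{pD/n}$. By (12),

$$\big\||\omega'|_4\big\|_{L_p}\lesssim\sqrt D\,(1+pn^{-1/4})\lesssim\sqrt D .\qquad∎$$

**Proof of Theorem 1.** Take $t=\log(C_0/\delta)$ for a large constant $C_0$. The hypothesis gives $n\ge m\ge C_KD\ge L^4$. Apply Lemma 6, condition on the signs, and apply Proposition 5. We have $x_{[n]}=0$ and $x_J=(S_2U)^\dagger S_2b_0$, so (2) gives the result. ∎

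**Proof of Corollary 2.** By a union bound it suffices to treat $s=1$. Put $m=\lceil C'\varepsilon^{-2}d\log(1/\delta)\rceil$ with $C'$ large. Let $m_0$ be the smallest row count allowed by Theorem 1 at failure probability $\delta/2$. If $m\ge n$, use the identity. If $m_0\le m<n$, use $S_2$.

Otherwise $m<m_0$, which forces $m_0\lesssim\log^4(n/\delta)$. Apply $S_2$ with $m_0$ rows (or the identity if $m_0>n$), followed by a standard Gaussian matrix $\Gamma$ with $m$ rows. The second stage costs $O(\log^8(n/\delta))=O(n+\log^8(1/\delta))$ per vector.

Theorem 1 bounds the error of the first stage. That stage multiplies $\kappa(a)$ by $\frac{m_0}{m_0-d}|v|_2|r|_2$, which is $O(1)$ because the sampled set is flat.

For the second stage, apply (2) to the intermediate problem. As observed in [PSW], $\Gamma b_0$ is independent of $\Gamma U$. Given $\Gamma U$, the variable $u^\top(\Gamma U)^\dagger\Gamma b_0$ is therefore a centered Gaussian with standard deviation at most $1/\sigma_{\min}(\Gamma U)$. This is at most $2/\sqrt m$ except with probability $\delta/4$. So the total error is $O(\sqrt{\log(1/\delta)/m})\,\kappa(a)$ with probability at least $1-\delta$. ∎

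## 5. Proof of Theorem 3

As in [PSW], let $A$ be uniformly random with orthonormal columns, independent of $S$. We then put a Gaussian prior on the solution.

First, $m\ge d$. Otherwise take $b=Ax_0$ with $x_0$ standard Gaussian. The kernel of $SA$ is nonzero and has a rotation-invariant law, so almost surely it is not orthogonal to $e_1$. Then $x^*_1$ has a continuous conditional law given $(S,A,Sb)$. But the residual is zero, so (1) requires exact recovery, which is impossible.

We may thus assume $d\le m\le m^*$. By giving the estimator more information, we may also assume that $S$ has $m$ orthonormal rows. Write $A=\Gamma(\Gamma^\top\Gamma)^{-1/2}$ with $\Gamma$ standard Gaussian. With probability at least $1/2$,

$$\|SA\|\le\frac{\sqrt m+\sqrt d+3}{\sqrt n-\sqrt d-3}\le8\sqrt{m/n}.\tag{13}$$

Let $b=Ax_0+g$, with independent $x_0\sim N(0,\frac nmI_d)$ and $g\sim N(0,I_n)$. Then $x^*=x_0+A^\top g$. The residual is at most $\|g\|_2$, which exceeds $2\sqrt n$ with probability at most $e^{-n/2}\le\delta$.

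Condition on $(S,A,Sb)$, and suppose (13) holds. The pair $(x_0,g)$ is conditionally Gaussian. The conditional covariance of $x_0$ is

$$\Big(\frac mnI+A^\top S^\top SA\Big)^{-1}\succeq\frac n{65m}I,$$

and that of $A^\top g$ is at most $I$. Since $n/m\ge C$, the triangle inequality for standard deviations shows that $x^*$ has conditional covariance at least $\frac n{100m}I$.

So, conditionally, $x^*$ is the sum of an $N(0,\frac n{100m}I)$ vector and an independent vector. A centered Gaussian gives an interval of fixed length the most mass when the interval is centered. Hence the conditional probability that $\max_{j\le s}|x'_j-x^*_j|\le2\varepsilon\sqrt{n/d}$ is at most $(1-p)^s$, where

$$p=\Pr\big[|N(0,1)|>20\varepsilon\sqrt{m/d}\big].$$

The assumed guarantee gives $\frac12(1-(1-p)^s)\le2\delta$. Thus $e^{-sp}\ge1-4\delta$, and so $p\le5\delta/s\le1/4$. The Gaussian tail lower bound now yields $\varepsilon^2m/d\gtrsim\log(s/\delta)$. ∎

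## 6. Proof of Theorem 4(a)

The range of $m$ is nonempty only when $d$ is large. Index the coordinates by $\mathbb F_2^{\log_2n}$. Row $i$ of $\sqrt m\,S$ is $(\sigma_\tau\chi_i(\tau))_\tau$, where the $\chi_i$ are independent uniform characters.

**Step 1: two coordinate subspaces.** Choose a subspace $W$ of size $d/4$, and $f_1,\dots,f_4$ linearly independent modulo $W$. Let

$$T_0=W+f_4+\{0,f_1,f_2,f_1+f_2\},\qquad T_1=W+\{0,f_1,f_2,f_3\}.$$

These are disjoint sets of size $d$. Let $\mathcal E(T)$ count the ordered quadruples in $T$ with sum zero. Since $T_0$ is a coset of a subspace, $\mathcal E(T_0)=d^3$. The set $\{0,f_1,f_2,f_3\}$ has 40 such quadruples, so

$$\mathcal E(T_1)=40(d/4)^3=\tfrac58d^3.$$

Let $U_j\in\mathbb R^{n\times d}$ have columns $e_\tau$, $\tau\in T_j$. Let $N$ be the Gram matrix of $S[U_0\ U_1]$. Its diagonal entries equal 1, and its other entries have second moment $1/m$.

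Put $\eta=10^{-3}$, and let $\mathcal G$ be the event $\|N-I\|\le\eta$. Matrix Chernoff, applied conditionally on the signs, gives $\Pr(\mathcal G^c)\le d^{-10}$.

**Step 2: their log-determinants differ.** Let $E_j=U_j^\top S^\top SU_j-I$. Given the signs, $E_j$ is an average of $m$ independent copies of $X=zz^\top-I$, where $z=(\sigma_\tau\chi(\tau))_{\tau\in T_j}$.

We have $\mathbb EX=0$ and $\mathbb EX^2=(d-1)I$. The eigenvalues of $X$ are always $d-1,-1,\dots,-1$. Hence, for $p=1,2,3$, the quantity $\mathbb E\operatorname{tr}E_j^p=m^{1-p}\operatorname{tr}X^p$ does not depend on $j$.

For an independent copy $X'$, orthogonality of characters gives $\mathbb E\langle z,z'\rangle^2=d$ and $\mathbb E\langle z,z'\rangle^4=\mathcal E(T_j)$. So

$$\mathbb E\operatorname{tr}(XX'XX')=\mathbb E(z^\top X'z)^2-\operatorname{tr}(X'^2)=\mathcal E(T_j)-2d^2+d .$$

Adding the all-equal terms and the two noncrossing pairings,

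$$\mathbb E\operatorname{tr}E_j^4=\frac{\operatorname{tr}X^4+(m-1)\big(2d(d-1)^2+\mathcal E(T_j)-2d^2+d\big)}{m^3}\le\frac{4d^3}{m^2}.$$

On $\mathcal G$, Taylor expansion gives

$$\Big|\log\det(I+E_j)-\sum_{p=1}^4\frac{(-1)^{p+1}}p\operatorname{tr}E_j^p\Big|\le\eta\operatorname{tr}E_j^4 .$$

Always $\|E_j\|\le d$, so $\mathcal G^c$ contributes $O(d^{-5})$ to each of the four moments. Therefore

$$\mathbb E\Big[1_{\mathcal G}\log\frac{\det(I+E_1)}{\det(I+E_0)}\Big]\ge\frac{3(m-1)d^3}{32m^3}-\frac{8\eta d^3}{m^2}-O(d^{-5})\ge\frac{d^3}{16m^2}.\tag{14}$$

**Step 3: interpolation.** Define

$$A_\theta=\cos\theta\,U_0+\sin\theta\,U_1,\qquad B_\theta=-\sin\theta\,U_0+\cos\theta\,U_1,\qquad Y_\theta=(SA_\theta)^\dagger SB_\theta .$$

The columns of $[A_\theta\ B_\theta]$ are orthonormal, and $B_\theta=\partial_\theta A_\theta$. On $\mathcal G$,

$$\partial_\theta\log\det(A_\theta^\top S^\top SA_\theta)=2\operatorname{tr}Y_\theta .$$

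Integrate over $[0,\pi/2]$ and use (14). There is a deterministic $\theta$ for which, with $Y=Y_\theta$ and $\phi=1_{\mathcal G}\operatorname{tr}Y/d$,

$$\mathbb E\phi\ge\frac1{16\pi}\Big(\frac dm\Big)^2.\tag{15}$$

**Step 4: concentration.** On $\mathcal G$ we have $Y=N_{11}^{-1}N_{12}$, where the blocks of $N$ are taken in the basis $[A_\theta\ B_\theta]$. Thus $|\phi|\le1$, and $\|Y\|_F\le2\|N-I\|_F$ on $\mathcal G$. For two outcomes in $\mathcal G$, the resolvent identity gives

$$|\phi-\phi'|\lesssim\|N-N'\|_*/d .$$

Resampling one character changes $N$ by at most $4d/m$ in nuclear norm. Flipping one of the $2d$ relevant signs $\sigma_\tau$ changes it by at most $4\|(N-I)e_\tau\|_2$, and $\mathbb E\|(N-I)e_\tau\|_2^2\le2d/m$. By the Efron–Stein inequality,

$$\operatorname{Var}\phi\lesssim m\cdot\frac1{m^2}+d\cdot\frac1{dm}+(m+d)d^{-10}\lesssim\frac1m .$$

**Step 5: a single coordinate.** Let $\zeta$ be uniform on $\{\pm d^{-1/2}\}^d$. Then

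$$\mathbb E_\zeta\big(\zeta^\top Y\zeta-\operatorname{tr}Y/d\big)^2\le2\|Y\|_F^2/d^2 .$$

Also $\mathbb E[1_{\mathcal G}\|Y\|_F^2]\le16d^2/m$. Together with Step 4, this shows that some fixed $\zeta$ satisfies

$$\mathbb E\big(1_{\mathcal G}\,\zeta^\top Y\zeta-\mathbb E\phi\big)^2\lesssim1/m .$$

Let $Q$ be an orthogonal matrix with first column $\zeta$. Set $A=A_\theta Q$ and $b=B_\theta\zeta$. Then $x^*=0$, and $x'_1=\zeta^\top Y\zeta$ on $\mathcal G$. By (15) and Chebyshev's inequality,

$$x'_1\ge\frac1{32\pi}\Big(\frac dm\Big)^2$$

except with probability $O(m^3/d^4)$.

Finally, sampling with and without replacement differ in total variation by at most $m^2/n$. When $n\ge m^3$, this is at most $1/m\le m^3/d^4$. ∎

## 7. Proof of Theorem 4(b)

In this section $L=\log(n/\delta)$, $D=d+L$ and $\tau=L/\sqrt m$. We exclude a bounded number of events, each of probability $O(\delta)$, and rescale $\delta$ at the end.

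By the Khintchine and Hanson–Wright inequalities, all $n$ rows $(z,y)$ of $F\Sigma_1[U\ b_0]$ satisfy

$$\big|\|z\|_2^2-d\big|\lesssim\sqrt{DL},\qquad|y|+|u^\top z|\lesssim\sqrt L.\tag{16}$$

Fix such signs. The sampled rows $(z_i,y_i)$, $i\le m$, are then i.i.d. with second moment matrix $I_{d+1}$. Call a sample *good* if its empirical second moment matrix is within $\eta=C_1\sqrt{DL/m}\le1/2$ of the identity. By matrix Chernoff, we may assume the sample is good.

Put

$$X_i=(z_iz_i^\top-I)/m,\qquad g_i=y_iz_i/m,\qquad E=\sum_iX_i,\qquad g=\sum_ig_i .$$

Then $\|E\|\le\eta$ and $\|g\|_2\le\eta$, so

$$u^\top(SU)^\dagger Sb_0=u^\top(I+E)^{-1}g=u^\top g-u^\top Eg+u^\top E^2g+O(\eta^4).\tag{17}$$

**Linear sums.** Let $w_k$ be fixed vectors of norm $O(1)$. The terms $w_k^\top g_k$ are centered, have total variance $O(L/m)$, and are bounded by $O(\sqrt{DL}/m)=O(m^{-1/2})$. Bernstein's inequality gives, except with probability $\delta$,

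$$\Big|\sum_kw_k^\top g_k\Big|\lesssim\tau.\tag{18}$$

In particular $u^\top g=O(\tau)$.

**Adjacent repeated indices.** We have

$$X_ig_i=\frac{\|z_i\|_2^2-1}m\,g_i,\qquad m^2X_i^2=(\|z_i\|_2^2-2)z_iz_i^\top+I .$$

For a good sample, $m^{-1}\sum_i|w^\top z_i||y_i|\le3/2$ for every unit vector $w$. Combining this with (16) gives, in Euclidean or operator norm,

$$\begin{gathered}
\sum_iX_ig_i=\frac{d-1}mg+O(\tau),\qquad\sum_iX_i^2g_i=O(D^2/m^2),\\
\sum_iX_i^2=\frac{d-2}mE+\frac{d-1}mI+O(\tau).
\end{gathered}\tag{19}$$

**The remaining terms.** We claim that each of

$$\Xi_1=\sum_{i\ne k}u^\top X_ig_k,\qquad\Xi_2=\sum_{i,j,k\text{ distinct}}u^\top X_iX_jg_k,\qquad\Xi_3=\sum_{i\ne j}u^\top X_iX_jg_i$$

is $O(\tau)$ except with probability $O(\delta)$. By tail decoupling, we may draw $i$, $j$ and $k$ from independent samples. Primes mark the sample used for $j$.

For $\Xi_1$, condition on a good $i$-sample and apply (18) with $w_k=(E-X_k)u$.

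For $\Xi_2$, condition on good $i$- and $j$-samples and apply (18) with

$$w_k^\top=u^\top\Big[(E-X_k)(E'-X'_k)-\sum_{i\ne k}X_iX'_i\Big].$$

These vectors have norm $O(1)$. Indeed, $\|X_k\|\lesssim D/m$, and the last sum has norm at most $\|\sum X_i^2\|^{1/2}\|\sum X_i'^2\|^{1/2}$, which is $O(1)$ by (19).

For $\Xi_3$, condition on a good $i$-sample. The decoupled sum is $\sum_j\operatorname{tr}(X'_jM_j)$, where

$$M_j=\sum_{i\ne j}g_iu^\top X_i=\frac1{m^2}\sum_{i\ne j}y_i(u^\top z_i)z_iz_i^\top-\frac{(g-g_j)u^\top}m .$$

By (16), $\|M_j\|\lesssim L/m$ and $\|X'_j\|_*\lesssim D/m$. The summands are independent and centered, so Hoeffding's inequality bounds the sum by $O(\sqrt{mL}\cdot DL/m^2)=O(\tau)$. This proves the claim.

**Conclusion.** By the claim and (19),

$$u^\top Eg=\Xi_1+u^\top\sum_iX_ig_i=O(\tau).$$

Splitting triples of indices by their equalities and using (19) again,

$$u^\top E^2g=\Xi_2+\Xi_3+u^\top\Big(\sum_iX_i^2\Big)g+u^\top E\sum_iX_ig_i-u^\top\sum_iX_i^2g_i=O(\tau+\eta^4).$$

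Substituting into (17) and using (2) completes the proof. ∎

## 8. The row complexity of the ordinary SRHT

**Corollary 7.** With $L=\log(n/\delta)$, the sketch $S_1$ has the ℓ∞ guarantee with probability at least $1-\delta$ whenever

$$m\ge C\big(\varepsilon^{-2}dL^2+\varepsilon^{-1/2}d^{5/4}L\big).$$

Conversely, let $\varepsilon\le c$, let $d\ge4$ be a power of two, and let $n\ge C\varepsilon^{-2}d\log d$. If $S_1$ has the ℓ∞ guarantee with probability at least $19/20$ on every input, then

$$m\ge c\big(\varepsilon^{-2}d\log d+\varepsilon^{-1/2}d^{5/4}\big).$$

*Proof.* The upper bound follows from Theorem 4(b), with $\delta/d$ in place of $\delta$, and a union bound.

For the lower bound, Theorem 3 gives $m\gtrsim\varepsilon^{-2}d\log d$. For small $\varepsilon$, this exceeds the threshold $Cd\log d$ of Theorem 4(a). Suppose that also $m\le c_1\varepsilon^{-1/2}d^{5/4}$. Then

$$m^4\le c_1^4\,d^5/\varepsilon^2\lesssim c_1^4\,d^4m,$$

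so $m^3/d^4\lesssim c_1^4$. For small $c_1$, Theorem 4(a) applies and gives an error of at least $c\,c_1^{-2}\varepsilon/\sqrt d>\varepsilon/\sqrt d$ with probability at least $1/2$. This is a contradiction. ∎

The logarithmic factors in Corollary 7 remain open. The bounds of Corollary 2 and Theorem 3 match up to an absolute constant.

## References

- **[AL]** N. Ailon, E. Liberty. Fast dimension reduction using Rademacher series on dual BCH codes. *Discrete Comput. Geom.* 42 (2009).
- **[DW]** M. Dereziński, M. K. Warmuth. Reverse iterative volume sampling for linear regression. *JMLR* 19 (2018). arXiv:1806.01969.
- **[F]** D. A. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3 (1975).
- **[NGDL]** C. Niu, S. Garg, M. Dereziński, Z. Liao. Debiasing random oblique projections for subsampled OLS and fast CUR in high dimensions. arXiv:2605.24955.
- **[PM]** V. H. de la Peña, S. J. Montgomery-Smith. Decoupling inequalities for the tail probabilities of multivariate U-statistics. *Ann. Probab.* 23 (1995).
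- **[PSW]** E. Price, Z. Song, D. P. Woodruff. Fast regression with an ℓ∞ guarantee. ICALP 2017. arXiv:1705.10723.
- **[SYYZ]** Z. Song, M. Ye, J. Yin, L. Zhang. A nearly-optimal bound for fast regression with ℓ∞ guarantee. ICML 2023. arXiv:2302.00248.
- **[SZ]** Z. Song, L. Zhang. Hadamard flattening and Gaussian pooling sketch for least squares with coordinate-wise guarantee. Preprint, 2026. Cited from memory; no proof here depends on it.
- **[T]** J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
- **[V]** R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
- **[Y]** Y. Yang. Subspace embeddings with the rerandomized SRHT. arXiv:2609.13946.
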